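\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}\sloppy
\title{Voter model percolation on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The voter model on a transient graph has a family of stationary measures indexed by the density of one of the two opinions. R\'ath and Valesin proved that on $\Z^d$, $d\ge5$, the set of vertices holding this opinion undergoes a non-trivial percolation transition. We prove the same statement on every vertex-transitive graph of at least quintic volume growth, and in particular on every Cayley graph of superpolynomial growth. The two main estimates require no symmetry. On any graph of bounded degree whose return probabilities are $O(n^{-d/2})$, clusters have finite mean size at low density if $d>4$, and an infinite cluster appears at high density if $d\ge32$.
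\end{abstract}

\maketitle

\section{Introduction}

The first question about a percolation model is whether it has both a subcritical and a supercritical phase. For independent percolation on a graph of bounded degree, the subcritical phase comes from counting paths. Benjamini and Schramm \cite{BS} conjectured that the supercritical phase exists on every transitive graph of superlinear growth, and this was proved by Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY}. For models with long-range dependence, neither phase can be taken for granted.

A classical model of this kind is given by the stationary measures of the voter model \cite{CS,HL}. The question of their percolation goes back to Lebowitz and Saleur \cite{LS} and to Bricmont, Lebowitz and Maes \cite{BLM}. It is delicate because large boxes are unanimous with a probability that is not exponentially small in their volume \cite{LSch}, which rules out a comparison with independent percolation. R\'ath and Valesin \cite{RV} proved that the transition is non-trivial on $\Z^d$ for $d\ge5$, and for sufficiently spread-out interactions when $d=3,4$. Astoquillca, Severo, Szab\'o and Valesin \cite{ASSV} later treated the model with fast stirring on $\Z^d$, $d\geq3$. These proofs rest on renormalization schemes in the Euclidean lattice. To our knowledge, the analogue of the Benjamini--Schramm problem for the voter model has remained open. We solve it here for all transitive graphs whose growth is at least that of $\Z^5$.

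\medskip

Let us describe the model; details are in Section~\ref{sec:model}. Let $\cG=(V,E)$ be an infinite connected graph with degrees at most $\Delta$, and let $P$ be the lazy transition matrix
\[
P(x,y)=\frac1{2\Delta}\quad\mbox{for }\{x,y\}\in E,\qquad P(x,x)=1-\frac{\deg(x)}{2\Delta}.
\]
In the voter model, each vertex $x$ adopts at rate one the opinion of a vertex drawn from $P(x,\cdot)$. On a regular graph this is the usual model, up to a time change. Tracing opinions backward in time gives coalescing random walks, which partition $V$ into classes. For $\alpha\in[0,1]$, the stationary measure $\mu_\alpha$ is the law of the random field $(\eta(x))_{x\in V}$ such that
\begin{itemize}
\item $\eta$ is constant on each class, and
\item given the partition, the classes independently take the value $1$ with probability $\alpha$, and $0$ otherwise.
\end{itemize}
We call $x$ open if $\eta(x)=1$ and closed otherwise. The measures $\mu_\alpha$ increase with $\alpha$, and we set
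\[
\alpha_c=\inf\{\alpha\in[0,1]:\ \mu_\alpha(\mbox{there is an infinite open cluster})>0\}.
\]

\medskip

\noindent{\it Transitive graphs:} Write $\Vol(r)$ for the number of vertices in a ball of radius $r$ for the graph distance. The following is our main result.

\begin{theorem}\label{thm:transitive}
Let $\cG$ be a connected, locally finite, vertex-transitive graph such that $\Vol(r)\ge cr^5$ for some $c>0$ and all $r\ge1$. Then $0<\alpha_c<1$.
\end{theorem}

The theorem covers all groups of intermediate or exponential growth, and does not assume unimodularity or finite presentation. For unimodular nonamenable transitive graphs, the inequality $\alpha_c<1$ is a special case of a theorem of Benjamini, Lyons, Peres and Schramm \cite{BLPS} on invariant percolation. The transient transitive graphs that we do not cover are those of cubic and quartic growth. In particular, we make no claim about the nearest-neighbor model on $\Z^3$ and $\Z^4$, which was left open in \cite{RV}.

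\medskip

\noindent{\it Graphs of bounded degree:} Symmetry plays a minor role in the proof. The relevant assumption is that, for some $K<\infty$,
\begin{equation}\label{eq:H}\tag{H$_d$}
P^n(x,x)\le Kn^{-d/2}\quad\mbox{for all }x\in V\mbox{ and }n\ge1.
\end{equation}

\begin{theorem}\label{thm:general}
Let $\cG$ be an infinite connected graph of bounded degree satisfying \eqref{eq:H}.
\begin{enumerate}[(i)]
\item If $d>4$, then $\alpha_c>0$.
\item If $d\ge32$, then $\alpha_c<1$.
\end{enumerate}
\end{theorem}

For instance, $0<\alpha_c<1$ on every nonamenable graph of bounded degree. The dimension in (i) matches the one reached on $\Z^d$ in \cite{RV}. The value $32$ in (ii) is an artifact of the proof.

\medskip

Part (i) is proved by a first moment argument. We follow an open path and reveal the ancestral lines of some of its vertices, skipping the vertices whose lines are too likely to merge with those already revealed. Revealing walks one at a time and discarding the dangerous ones is an idea of \cite{RV}, where it is applied to a set of starting points produced by renormalization. Here there is no such set, and we have to pay for the uncertainty about where the path leaves the skipped region. We do so by enlarging this region only rarely at long time scales. Its size is then controlled by the symmetry of the heat kernel, with no reference to the growth of balls.

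Part (ii) is proved by a second moment argument over a random path, in the manner of Benjamini, Pemantle and Peres \cite{BPP}; see \cite{RY} for its use on groups. We weight each path by the number of classes that it meets. The second moment is then governed by the mutual Green energy of two independent paths, which needs to have an exponential tail. Random walk paths are not suitable, because they occasionally fill a large region. We use instead a geodesic in the range of the walk, after adding to this range all the regions where the walk has spent too much time.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:sub} and~\ref{sec:super} prove the two parts of Theorem~\ref{thm:general} and can be read in either order. Theorem~\ref{thm:transitive} is deduced in Section~\ref{sec:transitive}.

\section{The model}\label{sec:model}

In this section we assume \eqref{eq:H} with $d>2$ and collect the facts needed about coalescing walks. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ and $K$, and constants with an index keep their value.

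\subsection{The random walk}\

The matrix $P$ is symmetric and positive semidefinite, so \eqref{eq:H} gives $P^n(x,y)\le Kn^{-d/2}$ for all $x,y$. The continuous-time walk $X$ makes a step according to $P$ at each ring of a Poisson clock of rate one. We write $\P_x$ for its law started at $x$. Its kernel $p_t=e^{-t}\sum_n t^nP^n/n!$ is symmetric. Splitting the sum at $n=t/2$ shows that
\begin{equation}\label{eq:pt}
p_t(x,y)\le Ct^{-d/2},\qquad t\ge1.
\end{equation}
The Green function is $G=\sum_{n\ge0}P^n=\int_0^\infty p_t\,dt$.

A \emph{trajectory} is a right-continuous map $\omega:[0,\zeta)\to V$, with $\zeta\le\infty$, having finitely many jumps in bounded intervals. Two trajectories \emph{meet} if they are at the same vertex at the same time.

\begin{lemma}\label{lem:meet}
\begin{enumerate}[(i)]
\item Two independent walks started at $x$ and $y$ meet with probability at most $G(x,y)$.
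\item Let $\omega$ be a trajectory with $J$ jumps in $(a,b]$, and let $h(x)=\P_x(X\mbox{ meets }\omega\mbox{ during }[a,b])$. Then
\[
\|h\|_1\le 1+b-a+J\qquad\mbox{and, if }a\ge1,\qquad \|h\|_\infty\le Ca^{-d/2}(1+b-a+J).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expected time that the two walks spend together is $\int_0^\infty p_{2t}(x,y)\,dt=G(x,y)/2$. Once they meet, they stay together for a time of mean at least $1/2$.

(ii) The first meeting in $[a,b]$ happens at time $a$, at a jump of $\omega$, or at a jump of $X$. Therefore
\[
h(x)\le p_a(x,\omega_a)+\sum_{\substack{s\in(a,b]\\ \omega_s\ne\omega_{s-}}}p_s(x,\omega_s)+\int_a^b\sum_yp_s(x,y)P(y,\omega_s)\,ds,
\]
where times $s\ge\zeta$ are omitted. The first bound follows because the columns of $p_s$ and $P$ sum to one, and the second follows from \eqref{eq:pt}.
\end{proof}

\subsection{The random partition}\

Attach to each vertex $x$ an independent Poisson process of rate one on $[0,\infty)$, and to each of its points an independent arrow from $x$ to a vertex with law $P(x,\cdot)$. The \emph{lineage} $Y^x$ is the trajectory that starts at $x$ and follows the arrows. Each lineage is a random walk, and lineages that meet stay together. We write $x\approx y$ if $Y^x$ and $Y^y$ meet, and $x\approx_Ty$ if they meet by time $T$. Both are equivalence relations. The classes are those of $\approx$.

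Assigning independent Bernoulli$(\alpha)$ values to the classes gives the field $\eta$. By duality, its law $\mu_\alpha$ is the limit of the voter model started from the product measure of density $\alpha$, and is stationary; see \cite[Chapter V]{Liggett}. Note that $1-\eta$ has law $\mu_{1-\alpha}$.

We use the following standard way of sampling the model one vertex at a time.
\begin{enumerate}
\item[(S)] Condition on finitely many lineages, and on the opinions of some of their starting points. The lineage of a further vertex $x$ can be generated from an independent walk $X$ started at $x$. Let $\sigma$ be the first time at which $X$ meets one of the given lineages. Then $Y^x$ equals $X$ before $\sigma$, and follows that lineage from $\sigma$ on. On $\{\sigma=\infty\}$, the opinion $\eta(x)$ is an independent Bernoulli$(\alpha)$ variable.
\end{enumerate}

For $A,A'\subset V$, let $M(A,A')$ be the number of classes that intersect both sets, and put
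\[
I(A,A')=\sum_{x\in A}\sum_{y\in A'}G(x,y).
\]
The next lemma is a form of the negative dependence of distinct coalescences; compare \cite{vdBK,RV}.

\begin{lemma}\label{lem:common}
For finite sets $A,A'$ and $\lambda>0$, we have $\E(1+\lambda)^{M(A,A')}\le e^{\lambda I(A,A')}$.
\end{lemma}

\begin{proof}
The binomial coefficient $\binom{M(A,A')}m$ is at most the number of subsets $\{(x_1,y_1),\dots,(x_m,y_m)\}$ of $A\times A'$ such that $x_i\approx y_i$ for all $i$ and $x_1,\dots,x_m$ lie in distinct classes. Fix a subset and generate the lineages by (S), in the order $x_1,y_1,x_2,y_2,\dots$. If the subset has the stated property, then for each $i$ the walk used for $x_i$ meets no earlier lineage, and the walk used for $y_i$ meets the one used for $x_i$. By Lemma~\ref{lem:meet}(i), this has probability at most $\prod_iG(x_i,y_i)$. Multiplying by $\lambda^m$ and summing, we get
\[
\E(1+\lambda)^{M(A,A')}\le\prod_{(x,y)\in A\times A'}(1+\lambda G(x,y))\le e^{\lambda I(A,A')}.\qedhere
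\]
\end{proof}

\section{A subcritical estimate}\label{sec:sub}

We prove a stronger form of Theorem~\ref{thm:general}(i), in which clusters may be defined by a different graph. This flexibility is needed in Section~\ref{sec:transitive}. Let $\cG'$ be any graph on $V$ with degrees at most $\Delta'$, where $\Delta'\ge1$. Let $\cC(o)$ be the open cluster of $o$ in $\cG'$, which is empty if $o$ is closed.

\begin{theorem}\label{thm:sub}
Assume \eqref{eq:H} with $d>4$. There is $\alpha_0>0$, depending only on $d$, $K$ and $\Delta'$, such that $\E|\cC(o)|\le1$ for all $o\in V$ and $\alpha\le\alpha_0$.
\end{theorem}

\begin{remark}
Given the partition, the class of $o$ is open with probability $\alpha$. Hence the connected component of $o$ within its own class has mean size at most $1/\alpha_0$.
\end{remark}

The proof has three steps. We first define the sets that a path is allowed to skip, then extract a short description from each open path, and finally count these descriptions. Throughout, $T\ge2$ is a large parameter and
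\[
\theta=\frac{d-4}5,\qquad t_k=2^kT,\qquad \eps_k=t_k^{-1-\theta},\qquad k\ge0.
\]

\subsection{Forbidden sets}\

For a trajectory $\omega$, let $J_k(\omega)$ be its number of jumps in $(t_k,t_{k+1}]$, and define
\begin{gather*}
h_k(x,\omega)=\P_x(X\mbox{ meets }\omega\mbox{ during }[t_k,t_{k+1}]),\\
\nu_k(\omega)=1+t_k+J_k(\omega),\qquad \kappa(\omega)=2\sum_{k\ge0}\eps_k\nu_k(\omega).
\end{gather*}
If $\omega$ is an initial piece of a random walk, then $\kappa(\omega)$ has finite mean.

Consider a sequence of vertices $x_1,\dots,x_n$. Let $\omega_i$ be the lineage $Y^{x_i}$ killed when it first meets one of $Y^{x_1},\dots,Y^{x_{i-1}}$. Then $\omega_1,\dots,\omega_i$ cover the same space-time points as $Y^{x_1},\dots,Y^{x_i}$. Put
\[
g_i^k=\sum_{j\le i}h_k(\cdot,\omega_j).
\]
We keep a delayed copy of these functions. Set $\bar g_0^k=0$ and
\[
\bar g_i^k=\begin{cases}g_i^k&\mbox{if }\|g_i^k-\bar g_{i-1}^k\|_\infty>\eps_k,\\ \bar g_{i-1}^k&\mbox{otherwise.}\end{cases}
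\]
In the first case we say that scale $k$ is \emph{updated} at step $i$. The forbidden sets are
\[
U_i^k=\{x:\bar g_i^k(x)>\eps_k\},\qquad U_i=\bigcup_{k\ge0}U_i^k.
\]
They increase with $i$, start from $U_0=\emptyset$, and are determined by $Y^{x_1},\dots,Y^{x_i}$. Finally, put $u_i=1+|U_i\setminus U_{i-1}|$.

\begin{lemma}\label{lem:forbidden}
For $T$ large enough, depending on $d$ and $K$, the following hold.
\begin{enumerate}[(i)]
\item If $x\notin U_n$, then $\sum_kg_n^k(x)\le4T^{-1-\theta}$.
\item $\prod_{i=1}^nu_i\le\prod_{i=1}^ne^{\kappa(\omega_i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $\bar g_n^k\le g_n^k\le\bar g_n^k+\eps_k$. So $g_n^k\le2\eps_k$ outside $U_n$, and (i) follows by summing over $k$.

For (ii), fix $k$, let $m_k$ be the number of updates of scale $k$ up to step $n$, and write $\Sigma_k=\sum_{j\le n}\nu_k(\omega_j)$. At each update, the functions $h_k(\cdot,\omega_j)$ added since the previous one have supremum norms summing to more than $\eps_k$. Together with Markov's inequality and Lemma~\ref{lem:meet}(ii), this gives
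\[
m_k\le C\eps_k^{-1}t_k^{-d/2}\Sigma_k,\qquad |U_n^k|\le\eps_k^{-1}\|g_n^k\|_1\le\eps_k^{-1}\Sigma_k.
\]
The set $U_i^k$ changes only at updates. For each update we use the inequality $1+u\le be^{u/b}$, valid for $u\ge0$ and $b\ge1$, with $b=\eps_k^{-2}$. We obtain
\begin{align*}
\sum_{i=1}^n\log\big(1+|U_i^k\setminus U_{i-1}^k|\big)&\le2m_k\log(1/\eps_k)+\eps_k^2|U_n^k|\\
&\le\Big(C\eps_k^{-2}t_k^{-d/2}\log(1/\eps_k)+1\Big)\eps_k\Sigma_k.
\end{align*}
Since $d/2>2+2\theta$, the right-hand side is at most $2\eps_k\Sigma_k$ for all $k$ when $T$ is large. It remains to sum over $k$ and to note that $u_i\le\prod_k(1+|U_i^k\setminus U_{i-1}^k|)$.
\end{proof}

\subsection{Witnesses}\

A \emph{witness} of length $n$ is a sequence $w=(x_i,y_i,e_i)_{1\le i\le n}$, with $x_i,y_i\in V$ and $e_i\in\{0,1\}$, such that $x_1=o$ and $x_{i+1}$ is a neighbor of $y_i$ in $\cG'$ for $i<n$. Let $\omega_i$, $U_i$ and $u_i$ be built from $x_1,\dots,x_n$ as above. We say that $w$ is \emph{realized} if, for every $i\le n$,
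\begin{enumerate}[(a)]
\item $x_i$ is open, $x_i\notin U_{i-1}$, and $x_i\not\approx_Tx_j$ for all $j<i$;
\item $y_i\approx_Tx_i$ if $e_i=0$, and $y_i\in U_i\setminus U_{i-1}$ if $e_i=1$.
\end{enumerate}

\begin{lemma}\label{lem:witness}
Every $v\in\cC(o)$ is the last vertex $y_n$ of some realized witness.
\end{lemma}

\begin{proof}
Let $\pi$ be an open self-avoiding path from $o$ to $v$ in $\cG'$. We choose $x_1,x_2,\dots$ along $\pi$, starting with $x_1=o$. Write $F_0=\emptyset$ and
\[
F_i=U_i\cup\{y:y\approx_Tx_j\mbox{ for some }j\le i\}.
\]
Suppose that $x_i$ has been chosen so that the part of $\pi$ from $x_i$ to $v$ avoids $F_{i-1}$. Then (a) holds. Let $y_i$ be the last vertex of $\pi$ in $F_i$. Since $x_i\in F_i$, the vertex $y_i$ does not come before $x_i$. Thus $y_i\in F_i\setminus F_{i-1}$, and (b) holds for some choice of $e_i$. If $y_i=v$ we stop. Otherwise we let $x_{i+1}$ be the successor of $y_i$ on $\pi$, so that the part of $\pi$ from $x_{i+1}$ to $v$ avoids $F_i$. The procedure ends because $\pi$ is finite.
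\end{proof}

\subsection{First moment}\

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Assume $\alpha\le T^{-1-\theta}$. For a witness $w$ of length $n$, put
\[
Q(w)=\ind_{\{w\text{ is realized}\}}\prod_{i=1}^n\frac{e^{\kappa(\omega_i)}}{u_i}.
\]
Let $a_n$ be the sum of $\E Q(w)$ over all witnesses of length $n$. For the empty witness we set $Q=1$, so that $a_0=1$. By Lemma~\ref{lem:forbidden}(ii), $Q(w)\ge1$ when $w$ is realized. Lemma~\ref{lem:witness} then gives $\E|\cC(o)|\le\sum_{n\ge1}a_n$. It is enough to show that $a_{n+1}\le a_n/2$ for large $T$.

Fix a witness $w$ of length $n\ge0$ and one of the at most $\Delta'$ possible vertices $x=x_{n+1}$. Reveal the lineages and opinions of $x_1,\dots,x_n$, and the lineages of those $y_i$ with $e_i=0$. Call the resulting $\sigma$-field $\cF$. Both $Q(w)$ and $U_n$ are $\cF$-measurable. We work on the event that $w$ is realized and $x\notin U_n$, since otherwise no extension of $w$ through $x$ is realized.

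Generate $Y^x$ from an independent walk $X$, with meeting time $\sigma$, as in (S). Every revealed $y_i$ satisfies $y_i\approx_Tx_i$. This has two consequences. First, condition (a) for the index $n+1$ holds exactly on the event
\[
A=\{\sigma>T,\ \eta(x)=1\}.
\]
Second, after time $T$ the revealed lineages cover the same space-time points as $\omega_1,\dots,\omega_n$. By (S) and Lemma~\ref{lem:forbidden}(i),
\begin{equation}\label{eq:A}
\P(A\mid\cF)\le\alpha+\P(T<\sigma<\infty\mid\cF)\le\alpha+\sum_kg_n^k(x)\le5T^{-1-\theta}.
\end{equation}
On $A$, the trajectory $\omega_{n+1}$ is $X$ killed at time $\sigma$, so $\kappa(\omega_{n+1})\le\kappa(X)$.

We now condition also on $X$ and $\eta(x)$, assume that $A$ occurs, and sum over $(y_{n+1},e_{n+1})=(y,e)$. For $e=1$,
\[
\sum_y\frac{\ind_{\{y\in U_{n+1}\setminus U_n\}}}{u_{n+1}}\le1.
\]
For $e=0$, we use $u_{n+1}\ge1$ and generate $Y^y$ by (S). Up to time $T$, the lineage $Y^x$ equals $X$ and meets none of the other revealed lineages. So $y\approx_Tx$ requires that the independent walk used for $y$ meets $X$ during $[0,T]$. By Lemma~\ref{lem:meet}(ii), the probabilities of this event sum over $y$ to at most $1+T+J$, where $J$ is the number of jumps of $X$ in $(0,T]$. Altogether,
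\begin{equation}\label{eq:step}
\sum_{y,e}\E\big[Q(w,(x,y,e))\mid\cF\big]\le Q(w)\,\E[\Phi\ind_A\mid\cF],\qquad \Phi=(2+T+J)e^{\kappa(X)}.
\end{equation}

Fix $s>1$, depending only on $d$, such that $(1+\theta)(1-1/s)>1$. The variables $J,J_0(X),J_1(X),\dots$ are bounded by the numbers of clock rings in the corresponding intervals. These are independent Poisson variables with means $T,t_0,t_1,\dots$. Moreover,
\[
\sum_{k\ge0}\Big(2s\eps_k(1+t_k)+t_k(e^{2s\eps_k}-1)\Big)\le C\sum_{k\ge0}t_k^{-\theta}\le C.
\]
Hence $\E[\Phi^s\mid\cF]\le(CT)^s$. H\"older's inequality, \eqref{eq:A} and \eqref{eq:step} yield
\[
a_{n+1}\le C\Delta'\,T^{1-(1+\theta)(1-1/s)}\,a_n.
\]
We choose $T$ so large that the factor in front of $a_n$ is at most $1/2$, and take $\alpha_0=T^{-1-\theta}$.
\end{proof}

Taking $\cG'=\cG$ proves Theorem~\ref{thm:general}(i).

\section{A supercritical estimate}\label{sec:super}

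In this section we assume \eqref{eq:H} with $d=32$, which holds whenever it holds for a larger $d$. Fix $o\in V$. We identify a self-avoiding path with its set of vertices.

\begin{proposition}\label{prop:path}
There exist $\lambda>0$ and a random infinite self-avoiding path $\Gamma$ started at $o$ such that, for an independent copy $\Gamma'$,
\[
\E e^{\lambda I(\Gamma,\Gamma')}\le3.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Let $\alpha\ge1/(1+\lambda)$, and take $\Gamma,\Gamma'$ independent of the voter model. Let $\Gamma^{(n)}$ be the set of the first $n$ vertices of $\Gamma$, and let $N(A)$ be the number of classes that intersect $A$. Define
\[
W_n=\sum_A\P(\Gamma^{(n)}=A)\,\alpha^{-N(A)}\ind_{\{A\text{ is open}\}}.
\]
Given the partition, $A$ is open with probability $\alpha^{N(A)}$. So $\E W_n=1$. Since $N(A\cup A')=N(A)+N(A')-M(A,A')$, Lemma~\ref{lem:common} gives
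\[
\E W_n^2=\E\,\alpha^{-M(\Gamma^{(n)},\Gamma'^{(n)})}\le\E e^{\lambda I(\Gamma,\Gamma')}\le3.
\]
By the Cauchy--Schwarz inequality, $\P(W_n>0)\ge1/3$. On this event the open cluster of $o$ has at least $n$ vertices. Letting $n\to\infty$, we conclude that $\alpha_c\le1/(1+\lambda)$.
\end{proof}

We turn to Proposition~\ref{prop:path}. Balls for the graph distance may be exponentially large, so we begin by replacing them with sets adapted to the walk.

\subsection{Sparse sets}\

For $x,y\in V$ and $r\ge1$, put
\[
q(x,y)=\max_{n\ge0}P^n(x,y),\qquad B(x,r)=\{y:q(x,y)\ge1/r\}.
\]
We call $B(x,r)$ a \emph{ball}. The function $-\log q$ is a variant of the Green metric of Blach\`ere and Brofferio \cite{BB}. It is symmetric, and $q(x,z)\ge q(x,y)q(y,z)$. Thus
\begin{equation}\label{eq:triangle}
y\in B(x,r)\quad\Longrightarrow\quad x\in B(y,r)\ \mbox{ and }\ B(y,s)\subset B(x,rs).
\end{equation}

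\begin{lemma}\label{lem:balls}
Let $x\in V$, $r\ge1$ and $y\in B(x,r)$.
\begin{enumerate}[(i)]
\item $|B(x,r)|\le Cr^{17/16}$.
\item There is a path of $\cG$ from $y$ to $x$, inside $B(x,r)$, of length at most $Cr^{1/16}$.
\item If $f=G\ind_S$ for some $S\subset V$, then $f(y)\le rf(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P^n(x,y)\ge1/r$, then $n\le(Kr)^{1/16}$. For each $n$ there are at most $r$ such vertices $y$, which proves (i). If $n\ge1$, then $P^n(x,y)$ is an average of $P^{n-1}(x,y')$ over vertices $y'$ equal or adjacent to $y$. One of them satisfies $P^{n-1}(x,y')\ge1/r$, and iterating down to $n=0$ proves (ii). Finally, $f\ge P^nf$ gives $f(x)\ge P^n(x,y)f(y)$ for every $n$, which proves (iii).
\end{proof}

For $m\ge1$, we say that $S\subset V$ is \emph{$m$-sparse} if
\[
|S\cap B(x,s)|\le ms^{1/3}\quad\mbox{for all }x\in V\mbox{ and }s\ge1.
\]

\begin{lemma}\label{lem:sparse}
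Let $S$ be $m$-sparse.
\begin{enumerate}[(i)]
\item $\|G\ind_S\|_\infty\le Cm^{3/32}$ and $\|G^2\ind_S\|_\infty\le Cm$.
\item Let $l,\rho\ge1$. If $S_z\subset B(z,\rho)$ and $|S_z|\le l$ for each $z\in S$, then $\bigcup_{z\in S}S_z$ is $ml\rho^{1/3}$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$,
\[
P^n\ind_S(x)\le\sum_{y\in S}\min\{q(x,y),Kn^{-16}\}\le\int_0^{Kn^{-16}}mv^{-1/3}\,dv\le Cmn^{-32/3}.
\]
We also have $P^n\ind_S\le1$. Since $G=\sum_nP^n$ and $G^2=\sum_n(n+1)P^n$, this gives (i). For (ii), note that by \eqref{eq:triangle} the set $S_z$ can intersect $B(x,s)$ only if $z\in B(x,s\rho)$.
\end{proof}

\subsection{The random path}\

Let $(\xi_n)_{n\ge0}$ be the discrete-time walk with transition matrix $P$, started at $o$. For $k\ge0$, call a vertex $z$ \emph{$k$-crowded} if
\[
\#\{n\ge0:\xi_n\in B(z,2^k)\}\ge2^{k/3}.
\]
Let $R_k$ be the union of the balls $B(z,2^k)$ over the $k$-crowded vertices $z$, and let $R=\bigcup_kR_k$. The set $R_0$ contains the range of the walk, which is infinite almost surely. Each ball in the union is connected and intersects this range. So $R$ induces an infinite connected subgraph of $\cG$.

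Let $\Gamma$ be an infinite geodesic ray from $o$ in this subgraph. It exists by K\"onig's lemma, and we take the lexicographically first one for a fixed enumeration of $V$. A subset of $R$ of diameter at most $l$, for the distance in the subgraph, contains at most $l+1$ vertices of $\Gamma$. We write $\Gamma_k=\Gamma\cap R_k$, so that $\Gamma=\bigcup_k\Gamma_k$.

\begin{lemma}\label{lem:structure}
Let $k\ge0$ and $r=2^k$. There is a random set $Z_k$ of $k$-crowded vertices such that
\begin{enumerate}[(i)]
\item the balls $B(z,r)$, $z\in Z_k$, are disjoint;
\item $Z_k$ is $C_0r^{1/16}$-sparse;
\item $\Gamma_k=\bigcup_{z\in Z_k}\Gamma_{k,z}$, where $\Gamma_{k,z}\subset B(z,r^3)$ and $|\Gamma_{k,z}|\le Cr^{1/16}$.
\end{enumerate}
In particular, $\Gamma_k$ is $C_1r^{9/8}$-sparse.
\end{lemma}

\begin{proof}
Among the $k$-crowded vertices $z$ for which $B(z,r)$ intersects $\Gamma$, choose a maximal family $Z_k$ satisfying (i). We do so greedily, following the enumeration of $V$.

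For $z\in Z_k$, consider the union of the balls $B(z',r)$ with $z'$ $k$-crowded that intersect $B(z,r)$. Let $\Gamma_{k,z}$ be the set of vertices of $\Gamma$ in this union. By maximality, these sets cover $\Gamma_k$. The union is contained in $B(z,r^3)$ by \eqref{eq:triangle}, and has diameter at most $Cr^{1/16}$ in $R$ by Lemma~\ref{lem:balls}(ii). This proves (iii).

For (ii), fix $x\in V$ and $s\ge1$, and choose $j$ with $sr\le2^j<2sr$. The balls $B(z,r)$ with $z\in Z_k\cap B(x,s)$ are disjoint subsets of $B(x,2^j)$. Suppose that $x$ is not $j$-crowded. The walk spends at least $r^{1/3}$ steps in each of these balls, and fewer than $(2sr)^{1/3}$ steps in their union, so there are at most $(2s)^{1/3}$ of them. Suppose now that $x$ is $j$-crowded. Then $B(x,2^j)\subset R$ contains at most $C(sr)^{1/16}$ vertices of $\Gamma$, by Lemma~\ref{lem:balls}(ii). Each of the balls contains one such vertex, so there are at most $C(sr)^{1/16}$ of them. In both cases (ii) holds.

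The last assertion follows from (ii), (iii) and Lemma~\ref{lem:sparse}(ii).
\end{proof}

\subsection{Exponential moments}\

We need a version of Khas'minskii's lemma \cite{Kh}. Let $D\subset V$ and $\beta>0$ satisfy $(e^\beta-1)\|G\ind_D\|_\infty\le1/2$, and put $L_n=\#\{0\le i<n:\xi_i\in D\}$. Then, for any starting point of the walk and any function $\Psi\ge0$,
\begin{equation}\label{eq:Kh}
\E e^{\beta L_\infty}\le2,\qquad \E\sum_{n\ge0}\Psi(\xi_n)e^{\beta L_n}\le2\|G\Psi\|_\infty.
\end{equation}
Indeed, expand $e^{\beta L_n}=\prod_{i<n}(1+(e^\beta-1)\ind_D(\xi_i))$ in powers of $e^\beta-1$. By the Markov property, the term of order $l$ contributes at most $2^{-l}$ to the first expectation and at most $2^{-l}\|G\Psi\|_\infty$ to the second.

\begin{lemma}\label{lem:exp}
There is $\lambda_0>0$ such that for all $k\ge0$, with $r=2^k$, and every deterministic $C_1r^{9/8}$-sparse set $S$,
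\[
\E\exp\big(\lambda_0r^{1/100}I(\Gamma_k,S)\big)\le3.
\]
\end{lemma}

\begin{proof}
We first bound the gain that one crowded ball can bring. Let $\lambda_0\le1$ and $f=G\ind_S$. By Lemma~\ref{lem:sparse}(i),
\[
\|f\|_\infty\le Cr^{27/256},\qquad\|Gf\|_\infty\le Cr^{9/8}.
\]
By Lemma~\ref{lem:structure}(iii),
\[
\lambda_0r^{1/100}I(\Gamma_k,S)\le\sum_{z\in Z_k}\varphi(z),\qquad \varphi(z)=C\lambda_0r^{1/100+1/16}\max_{y\in B(z,r^3)}f(y).
\]
Since $1/100+1/16+27/256<0.18$, we have $\varphi\le Cr^{0.18}$. Lemma~\ref{lem:balls}(iii) also gives $\varphi\le C\lambda_0r^4f$. Define
\[
\psi=e^\varphi-1,\qquad\Psi(y)=\sum_{z\in B(y,r)}\psi(z).
\]
Using $\psi\le\varphi e^\varphi$ and parts (i) and (iii) of Lemma~\ref{lem:balls}, we get $\Psi\le C\lambda_0r^7\exp(Cr^{0.18})f$. Hence
\begin{equation}\label{eq:gain}
\|G\Psi\|_\infty\le C\lambda_0r^9\exp(Cr^{0.18}).
\end{equation}

Next we bound the cost of making several balls crowded. Call a sequence $(z_1,\dots,z_m)$ \emph{admissible} if the balls $B(z_i,r)$ are disjoint and $\{z_1,\dots,z_m\}$ is $C_0r^{1/16}$-sparse. Initial segments of admissible sequences are admissible. For such a sequence, put $D_j=\bigcup_{i\le j}B(z_i,r)$. By Lemmas~\ref{lem:balls}(i) and~\ref{lem:sparse}(ii), $D_j$ is $Cr^{35/24}$-sparse. Therefore $\|G\ind_{D_j}\|_\infty\le C_2r^{35/256}$. Define $\beta$ by
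\[
(e^\beta-1)C_2r^{35/256}=1/2.
\]
Then \eqref{eq:Kh} applies to every $D_j$. Since $1/3-35/256>0.19$,
\begin{equation}\label{eq:cost}
\beta r^{1/3}\ge cr^{0.19}.
\end{equation}

Let $\tau_j$ be the hitting time of $B(z_j,r)$, let $\tau_{m+1}=\infty$, and put
\[
\ell_j=\#\{n:\tau_j\le n<\tau_{j+1},\ \xi_n\in D_j\}.
\]
If $\tau_1<\dots<\tau_m<\infty$, then $\ell_1+\dots+\ell_m$ is the total time spent in $D_m$. This time is at least $mr^{1/3}$ when all the $z_j$ are $k$-crowded. Every nonempty finite subset of $Z_k$, ordered by hitting times, is an admissible sequence of $k$-crowded vertices. Expanding the product over finite subsets of $Z_k$, we find
\begin{equation}\label{eq:expand}
\E\prod_{z\in Z_k}(1+\psi(z))\le1+\sum_{m\ge1}e^{-m\beta r^{1/3}}b_m,
\end{equation}
where
\[
b_m=\sum_{(z_1,\dots,z_m)\text{ admissible}}\ \prod_{j=1}^m\psi(z_j)\ \E\Big[\ind_{\{\tau_1<\dots<\tau_m<\infty\}}e^{\beta(\ell_1+\dots+\ell_m)}\Big].
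\]

We claim that $b_m\le2(2\|G\Psi\|_\infty)^m$. By the strong Markov property at $\tau_m$ and \eqref{eq:Kh}, we may replace $e^{\beta\ell_m}$ by $2$. Now fix $z_1,\dots,z_{m-1}$, with $m\ge2$. The equality $\tau_m=n$ forces $z_m\in B(\xi_n,r)$, so
\[
\sum_{z_m}\psi(z_m)\ind_{\{\tau_{m-1}<\tau_m<\infty\}}e^{\beta\ell_{m-1}}
\le\sum_{n\ge\tau_{m-1}}\Psi(\xi_n)\exp\big(\beta\,\#\{\tau_{m-1}\le i<n:\xi_i\in D_{m-1}\}\big).
\]
By \eqref{eq:Kh}, the conditional expectation of the right-hand side at time $\tau_{m-1}$ is at most $2\|G\Psi\|_\infty$. We sum in the same way over $z_{m-1},\dots,z_2$. The remaining sum is $\sum_{z_1}\psi(z_1)\P(\tau_1<\infty)\le G\Psi(o)$. This proves the claim.

Finally, \eqref{eq:gain} and \eqref{eq:cost} give
\[
2\|G\Psi\|_\infty\,e^{-\beta r^{1/3}}\le C\lambda_0r^9\exp\big(Cr^{0.18}-cr^{0.19}\big)\le C\lambda_0,
\]
uniformly in $r\ge1$. Choose $\lambda_0$ so that the last quantity is at most $1/2$. The right-hand side of \eqref{eq:expand} is then at most $1+2\sum_{m\ge1}2^{-m}=3$.
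\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $k\ge l$. By Lemma~\ref{lem:structure}, the set $\Gamma'_l$ is $C_12^{9k/8}$-sparse. Conditioning on $\Gamma'$ and applying Lemma~\ref{lem:exp}, we get
\[
\E\exp\big(\lambda_02^{\max(k,l)/100}I(\Gamma_k,\Gamma'_l)\big)\le3.
\]
By symmetry the same bound holds for $k<l$. Choose $\gamma>0$ so that the weights $w_{k,l}=\gamma2^{-\max(k,l)/100}$ sum to one. Since $I(\Gamma,\Gamma')\le\sum_{k,l}I(\Gamma_k,\Gamma'_l)$, Jensen's inequality gives
\[
\E e^{\gamma\lambda_0I(\Gamma,\Gamma')}\le\sum_{k,l\ge0}w_{k,l}\,\E\exp\big(\lambda_02^{\max(k,l)/100}I(\Gamma_k,\Gamma'_l)\big)\le3.\qedhere
\]
\end{proof}

\section{Transitive graphs}\label{sec:transitive}

We use two known facts about an infinite, connected, locally finite transitive graph $\cG$. Both are recalled in the introduction of \cite{DGRSY}.
\begin{enumerate}[(F1)]
\item If $\Vol(r)\ge cr^d$ for some $c>0$ and all $r\ge1$, then \eqref{eq:H} holds. This follows from the isoperimetric inequality of \cite{CSC} and \cite[Lemma 7.2]{LMS}, together with \cite[Corollary 6.32]{LP}.
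\item Either $\Vol(r)/r^d\to\infty$ for every $d$, or $\cG$ is quasi-isometric to a Cayley graph of a finitely generated nilpotent group \cite{Gromov,Trofimov}.
\end{enumerate}

In the nilpotent case, we will obtain the supercritical phase from Theorem~\ref{thm:sub} by a Peierls argument. For a finite connected set $A$ in a one-ended graph, let $O(A)$ be the infinite component of $V\setminus A$, and let $\partial A$ be the set of vertices of $O(A)$ adjacent to $A$. Let $\cG^\ell$ be the graph on $V$ in which distinct vertices are adjacent when their distance in $\cG$ is at most $\ell$. The next lemma is due to Babson and Benjamini \cite{BaB} and Tim\'ar \cite{Timar}; see also \cite[Section 2]{MP}. We recall Tim\'ar's argument.

\begin{lemma}\label{lem:cutset}
Suppose that $\cG$ is quasi-isometric to a Cayley graph of a nilpotent group of superlinear growth. Then $\cG$ is one-ended, and there is $\ell$ such that $\partial A$ is connected in $\cG^\ell$ for every nonempty finite connected set $A$.
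\end{lemma}

\begin{proof}
Such a group is one-ended and finitely presented. By quasi-isometry invariance, $\cG$ is one-ended and, for some $\ell$, every cycle of $\cG$ is a sum modulo $2$ of cycles of length at most $\ell$.

Suppose that $\partial A$ splits into two nonempty parts at distance more than $\ell$. The set $\Pi$ of edges between $O(A)$ and its complement splits accordingly into $\Pi_1$ and $\Pi_2$. A cycle of length at most $\ell$ uses an even number of edges of $\Pi$, and cannot use edges of both parts. So it uses an even number of edges of $\Pi_1$, and the same then holds for every cycle. However, $O(A)$ and its complement are both connected. There is thus a cycle that uses exactly one edge of $\Pi_1$ and one edge of $\Pi_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
By (F1), condition \eqref{eq:H} holds with $d=5$. So $\alpha_c>0$ by Theorem~\ref{thm:general}(i). If the first alternative in (F2) holds, then \eqref{eq:H} holds with $d=32$, and $\alpha_c<1$ by Theorem~\ref{thm:general}(ii).

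Assume the second alternative, and let $\ell$ be as in Lemma~\ref{lem:cutset}. Let $\cC^0(x)$ be the cluster of closed vertices of $x$ in $\cG^\ell$. Apply Theorem~\ref{thm:sub} to $1-\eta$ with $\cG'=\cG^\ell$. It gives $\E|\cC^0(x)|\le1$ for all $\alpha\ge1-\alpha_0$. Fix such an $\alpha$.

Let $(v_n)_{n\in\Z}$ be a bi-infinite geodesic of $\cG$, which exists by transitivity, and let $N\ge1$. Let $A$ be the union of the segment $\{v_n:|n|\le N\}$ and of all the open clusters that intersect it or are adjacent to it. Suppose that there is no infinite open cluster. Then $A$ is finite and connected, and every vertex of $\partial A$ is closed. Both halves of the geodesic eventually lie in $O(A)$, so $\partial A$ contains vertices $v_n$ and $v_{-m}$ with $n,m>N$. By Lemma~\ref{lem:cutset}, $v_{-m}\in\cC^0(v_n)$, and hence $|\cC^0(v_n)|\ge n/\ell$. By transitivity,
\[
\mu_\alpha(\mbox{there is no infinite open cluster})\le\sum_{n>N}\P\big(|\cC^0(v_0)|\ge n/\ell\big).
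\]
The right-hand side tends to $0$ as $N\to\infty$, because $\E|\cC^0(v_0)|<\infty$. Thus $\alpha_c\le1-\alpha_0<1$.
\end{proof}

\end{document}
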